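\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2.8cm,bottom=3cm,left=2.7cm,right=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Pm}{\mathbf{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
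\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\title{The lifetime of Anderson localization in the subwavelength regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long Anderson localization lasts in an infinite chain of high-contrast resonators with random material parameters, placed in free three-dimensional space. Localization in such chains has been studied through the capacitance operator, which describes the limit of vanishing contrast $\delta$ and neglects radiation. We prove a decay law for the full wave equation, at every disorder strength and on the whole subwavelength spectrum. Almost surely, the capacitance operator has a basis of eigenvectors, each with a finite and non-zero monopole moment $S_j$. As $\delta\to0$, the wave launched from the $j$th eigenvector keeps its shape on the chain, while its amplitude decays like $\exp(-2\pi S_j^2\,\delta t/\log^2\delta)$. The discrete model therefore describes the waves for times $o(\delta^{-1}\log^2\delta)$, and no longer. This is a golden rule for eigenvalues that are not isolated, under a perturbation whose norm is much larger than the line widths it produces.
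\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2020):} 35L05, 35B34, 47B80, 82B44.

\section{Introduction}

Disorder can stop a wave from travelling through a medium \cite{And}. When the medium is a thin structure in open space, disorder has a second effect: it scatters guided waves into radiation. A mode that is trapped along the structure can then escape sideways, and one has to ask for how long localization can be observed.

Chains of high-contrast resonators are a basic example. Ammari, Davies and Hiltunen \cite{ADH} showed that a localized subwavelength solution of the Helmholtz problem, if there is one, is given to leading order in the contrast $\delta$ by an eigenvector of a generalized capacitance operator \cite[Proposition 3.5]{ADH}. They characterized the eigenvalues created by finitely many defects, and observed localization numerically when all the resonators are random. Their reduction goes from the waves to the discrete model. It does not say whether a discrete eigenvector produces a localized wave, or for how long.

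Subsequent work on random chains has concerned the discrete model. Ammari, Barandun, Qiu and Uhlmann \cite{ABQU} proved that its coefficients decay at the barely summable rate $|m|^{-1}\log^{-2}|m|$, and left localization at arbitrary disorder open. Ammari and Qiu \cite{AQ} excluded absolutely continuous spectrum at weak disorder, on the whole spectrum if the resonator is reflection symmetric. For hopping $|m|^{-a}$ with $a>3/2$, Jiang and Shi \cite{JS} proved localization at every disorder, extending \cite{JM}. Arrays with exponentially decaying capacitance coefficients are better understood: see \cite{AFJQU} for band-edge localization and \cite{AMQ} for norm-resolvent convergence. Radiative lifetimes are known for a single bubble \cite{LS}, and for random lattices that are open at an end \cite{KS,Klo}. The chain considered here is open along its entire length.

In this work, we describe the solutions of the wave equation itself, up to and including the time scale on which they leave the chain. Let $\lambda_j$ and $u_j$ be the eigenvalues and normalized eigenvectors of the rescaled capacitance operator, and let $S_j=\sum_m u_j(m)$, suitably summed. Our main result, Theorem~\ref{thm:main}, says that on the chain the waves evolve by the discrete modes $u_j$ with the complex frequencies
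\begin{equation}\label{eq:freq}
\sqrt{\delta\lambda_j}-2\pi\iu\,S_j^2\,\frac{\delta}{\log^2\delta},
\end{equation}
for all times $O(\delta^{-1}\log^2\delta)$. The resonator has arbitrary shape and the disorder has arbitrary strength. To state and prove this we need to know that the $u_j$ form a basis and that every $S_j$ exists and is non-zero. This is established along the way, in Theorem~\ref{thm:modes}.

Ordinary perturbation theory does not give \eqref{eq:freq}. The eigenvalues $\lambda_j$ are not isolated. Retardation changes the capacitance operator by at least a multiple of $1/|\log\delta|$ in norm, whereas the line widths are of order $\sqrt\delta/\log^2\delta$ in the same units. We use instead that the change is small in trace per unit length, and that it acts on a localized mode through a Hilbert--Schmidt operator that does not depend on the frequency. The second-order term is then controlled by averaging in the frequency.

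Several of our tools are borrowed. Trace-class cuts go back to Simon and Spencer \cite{SS}, and were established for this chain in \cite{AQ}. The weak-$L^1$ resolvent bound is from \cite{AENSS}, and it is combined with Hilbert--Schmidt factorizations of long-range couplings in \cite{JS}. The induction on scales follows \cite{FS,vDK}. Building Green's functions scale by scale for almost every energy is a method used for hierarchical models by Molchanov and Kritchevski \cite{Kri}. The passage to eigenvalues is that of Simon and Wolff \cite{SW}.

Section~\ref{sec:setup} formulates the problem and Section~\ref{sec:cap} reduces it to a frequency-dependent capacitance operator. The localized modes and their monopole moments are constructed in Section~\ref{sec:modes}. The decay law is stated and proved in Section~\ref{sec:decay}.

\section{Formulation of the wave problem}\label{sec:setup}

Let $D$ be a connected Lipschitz domain whose closure is a compact subset of $Y=(0,1)\times\R^2$. We set
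$$D_m=D+(m,0,0),\qquad \D=\bigcup_{m\in\Z}D_m,\qquad \Omega=\R^3\setminus\overline\D .$$
The wave speed is $1$ in $\Omega$ and $v_m$ in $D_m$, and $D_m$ has contrast $\delta_m$. The time-dependent form of the problem of \cite{ADH} is
\begin{equation}\label{eq:wave}
\left\{\begin{array}{ll}
\partial_t^2p=\Delta p&\text{in }\Omega,\\
\partial_t^2p=v_m^2\Delta p&\text{in }D_m,\\
p|_+=p|_-,\quad \delta_m\partial_\nu p|_+=\partial_\nu p|_-&\text{on }\partial D_m.
\end{array}\right.
\end{equation}
Here $\delta\to0$ is a small parameter, the ratios $\delta_m/\delta$ lie between two fixed positive constants, and
$$\delta_mv_m^2=\delta\, b_m .$$
\emph{The $b_m$ are independent of $\delta$ and i.i.d., with a bounded density of compact support in $(0,\infty)$.} This includes the uniform laws on $[1-\sqrt3\sigma,1+\sqrt3\sigma]$ used in \cite[Section 5]{ADH}, for all $0<\sigma<1/\sqrt3$.

Let $\mathcal H$ be $L^2(\R^3)$ with the norm below, and let $\Lc\geq0$ be the self-adjoint operator of the form $\mathfrak q$ on $H^1(\R^3)$:
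$$\|p\|_{\mathcal H}^2=\delta\int_\Omega|p|^2+\sum_m\frac1{b_m}\int_{D_m}|p|^2,\qquad
\mathfrak q(p)=\int_\Omega|\nabla p|^2+\sum_m\frac1{\delta_m}\int_{D_m}|\nabla p|^2 .$$
Then \eqref{eq:wave} reads $\partial_t^2p+\delta\Lc p=0$, so its solutions are described by the unitary group $e^{-\iu t\sqrt{\delta\Lc}}$. A spectral parameter $z$ of $\Lc$ corresponds to the wavenumber $k$ given by $k^2=\delta z$.

Let $M$ be the diagonal operator on $\ell^2(\Z)$ with entries $M_m=|D|/b_m$, and let $\ell^2_M$ be $\ell^2(\Z)$ with weight $M$. The map
$$\iota:\ell^2_M\to\mathcal H,\qquad \iota u=\sum_mu(m)1_{D_m},$$
is an isometry, and $\iota^*$ takes averages over the resonators. The standard basis of $\ell^2(\Z)$ is $(e_m)$.

Throughout, $I\subset(0,\infty)$ is an arbitrary compact interval. Constants implied by $\lesssim$ depend only on $I$, $D$, the law of $b_0$ and the bounds on $\delta_m/\delta$. We write $\Pm=\mathrm d\lambda|_I\otimes\Pb$. For functions of $(\lambda,M)$, the terms ``a.e.'' and ``in measure'' refer to $\Pm$.

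\section{Capacitance operators}\label{sec:cap}

In this section, we eliminate the exterior domain without sending the wavenumber to zero. We also collect the resolvent bounds that are used later.

\subsection{The quasiperiodic capacitance at non-zero frequency}

For $|\alpha|\leq\pi$ and $k^2\in\Cb\setminus[\alpha^2,\infty)$, consider the form $a(P,\Psi)=\int_Y(\nabla P\cdot\nabla\overline\Psi-k^2P\overline\Psi)$ on $\alpha$-quasiperiodic functions in $H^1(Y)$. Since $\|\nabla P\|^2\geq\alpha^2\|P\|^2$, a complex multiple of $a$ is coercive. Hence each $p\in H^1(D)$ has a unique quasiperiodic extension $P$ that solves $(\Delta+k^2)P=0$ outside the resonators. We set $\Nc^{\alpha,k}(p,\phi)=a(P,\Psi)$, where $\Psi$ is any quasiperiodic extension of $\phi\in H^1(D)$. With $V$ the extension of the constant $1$, define
$$\Ch^{\alpha,k}=\Nc^{\alpha,k}(1,1)+k^2|D|=\int_{Y\setminus D}\big(|\nabla V|^2-k^2|V|^2\big).$$
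This is analytic in $k^2$, and $\Im\Ch^{\alpha,k}\leq0$ when $\Im k^2>0$. The function $\Ch^\alpha=\Ch^{\alpha,0}$ is the quasiperiodic capacitance of \cite{ADH}. It is even, and it is positive and real-analytic away from $2\pi\Z$.

If $|k|^2\leq\alpha^2/2$, then $a$ is bounded and coercive with respect to $\|\nabla\cdot\|$, with absolute constants. So $\Nc^{\alpha,k}$ is uniformly bounded in this region, and Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
|\Ch^{\alpha,k}-\Ch^\alpha|\lesssim|k|^2/\alpha^2\qquad\text{for }|k|^2\leq\alpha^2/2 .
\end{equation}

\begin{lem}\label{lem:symbol}
Let $\mu^2=\alpha^2-k^2$ and $\rho=-\frac1{4\pi}\log\mu^2$. There is a function $\Phi$, analytic near $0\in\Cb^4$, such that for small $\alpha$ and $k$,
$$\Ch^{\alpha,k}=\Phi(\alpha,k^2,\mu^2\rho,1/\rho),\qquad \Phi(0,0,0,t)=t+O(t^2).$$
Moreover, $\Nc^{\alpha,k}$ is bounded uniformly for small $k$ and all $\alpha$.
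\end{lem}
\begin{proof}
Conjugate by $e^{\iu\alpha x_1}$, so that functions become periodic. If $R$ is restriction to $D$, then $\Nc^{\alpha,k}$ becomes the inverse of
$$\mathcal S=R\bigoplus_{n\in\Z}\big(-\Delta_{x'}+(\alpha+2\pi n)^2-k^2\big)^{-1}R^*:\ H^1(D)^*\to H^1(D),$$
where $n$ is the Fourier index in $x_1$ and $x'=(x_2,x_3)$. The part $n\neq0$ is analytic in $(\alpha,k^2)$ near $0$. The part $n=0$ has kernel $\frac1{2\pi}K_0(\mu|x'-y'|)$. By the series for $K_0$, this is $\rho I_0(\mu|x'-y'|)$ plus the kernel of an operator analytic in $\mu^2$. Thus
$$\mathcal S=\mathcal R(\alpha,k^2)+\mu^2\rho\,\mathcal P(\mu^2)+\rho\,1\otimes1,$$
with $\mathcal R$ and $\mathcal P$ analytic near $0$.

For $k=0$, the operator $\mathcal S$ is coercive uniformly in $\alpha\ne0$, since its inverse is positive and uniformly bounded. Taking one small value of $\alpha$, we find $\rho_*\in\R$ such that $\mathcal R(0,0)+\rho_*1\otimes1$ is coercive. Therefore $\mathcal Q=(\mathcal R+\mu^2\rho\,\mathcal P+\rho_*1\otimes1)^{-1}$ is analytic in $(\alpha,k^2,\mu^2\rho)$ near $0$, and $q=\langle\mathcal Q1,1\rangle$ is positive at $0$. With $t=1/\rho$ and $t'=t/(1-\rho_*t)$,
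$$\mathcal S^{-1}=\mathcal Q-\frac{\mathcal Q(1\otimes1)\mathcal Q}{q+t'} .$$
This is analytic in all four variables, and in particular bounded. The constant function has become $e^{-\iu\alpha x_1}$, which is analytic in $\alpha$. When the first three variables vanish, $\langle\mathcal S^{-1}1,1\rangle=qt'/(q+t')=t+O(t^2)$. For $\alpha$ away from $0$, boundedness was noted above.
\end{proof}

\subsection{Reduction to a discrete operator}

Let $\Cf^k$ and $\Cf$ be the Laurent operators with symbols $\Ch^{\alpha,k}$ and $\Ch^\alpha$. The generalized capacitance operator of \cite{ADH} is $\delta H$, where
$$H=M^{-1}\Cf$$
is bounded and self-adjoint on $\ell^2_M$. We write $\Cf(m)$ for the convolution kernel of $\Cf$, $\nabla$ for the forward difference and $\langle m\rangle=2+|m|$. The following estimate is due to \cite{ABQU,AQ} for smoother resonators.

\begin{lem}\label{lem:kernel}
The function $\Ch^\alpha$ is absolutely continuous, and $|\nabla^a\Cf(m)|\lesssim\langle m\rangle^{-1-a}\log^{-2}\langle m\rangle$ for $a=0,1,2$.
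\end{lem}
\begin{proof}
Lemma~\ref{lem:symbol} gives $(\alpha\partial_\alpha)^i\Ch^\alpha=O(\log^{-2}|\alpha|)$ near $0$ for every $i\geq1$, and continuity at $0$. This proves the first claim. For $|m|>2$, the number $\nabla^a\Cf(m)$ is a Fourier coefficient of $(e^{-\iu\alpha}-1)^af(\alpha)$, where $f=\Ch^\alpha-\Ch^{1/|m|}$. Split $f$ smoothly into pieces with $|\alpha|\asymp2^n/|m|$, $n\in\Z$. Since $\Ch^\alpha$ is even, $f$ and its scaled derivatives are $O(\langle n\rangle^3\log^{-2}|m|)$ on the $n$th piece. Integrating by parts four times if $n>0$, this piece contributes at most a multiple of $(2^n/|m|)^{1+a}\min(1,2^{-4n})\langle n\rangle^3\log^{-2}|m|$. We sum over $n$.
\end{proof}

\begin{lem}\label{lem:reduction}
For $z$ in a bounded subset of the upper half-plane $\Cb_+$, small $\delta$ and $k^2=\delta z$,
$$\iota^*(\Lc-z)^{-1}\iota=(\Cf^k-zM)^{-1}M+O\big(\delta/(\Im z)^2\big)$$
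in operator norm.
\end{lem}
\begin{proof}
Let $p=(\Lc-z)^{-1}\iota f$ and $u=\iota^*p$, so that $\|u\|\lesssim\|f\|/\Im z$. Let $\Nc^k$ be the form on $H^1(\D)$ with Floquet fibres $\Nc^{\alpha,k}$. It is uniformly bounded by Lemma~\ref{lem:symbol}. For every $\phi\in H^1(\D)$,
$$\Nc^k(p,\phi)+\sum_m\int_{D_m}\Big[\Big(\frac1{\delta_m}-1\Big)\nabla p\cdot\nabla\overline\phi+\Big(k^2-\frac z{b_m}\Big)p\overline\phi\Big]=\sum_m\frac{f(m)}{b_m}\int_{D_m}\overline\phi .$$
Take $\phi=p'=p-\iota u$, which has mean zero on each resonator. Poincar\'e's inequality gives $\|p'\|_{H^1(\D)}\lesssim\delta\|u\|$. Piecewise constant $\phi$ then give $(\Cf^k-zM)u=Mf+O(\delta\|u\|)$. Finally, $\|(\Cf^k-zM)^{-1}\|\lesssim1/\Im z$ because $\Im\Cf^k\leq0$.
\end{proof}

\subsection{Resolvent bounds}

We call $A(z)=K(z)-zM$ a \emph{dissipative family} if $K(z)$ is bounded, analytic in $\Cb_+$ and satisfies $\Im K(z)\leq0$. The restriction of such a family to a subset of $\Z$ is again dissipative. Inverses of restrictions are always extended by zero.

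\begin{lem}\label{lem:res}
Let $G=A^{-1}$ for a dissipative family, and let $z=\lambda+\iu\eta$ with $\eta>0$. Then $\|G(z)\|\lesssim1/\eta$ and
\begin{gather}
\|G(z)\phi\|^2+\|G(z)^*\phi\|^2\lesssim\eta^{-1}\Im\langle\phi,G(z)\phi\rangle,\qquad\int_\R\Im\langle\phi,G(z)\phi\rangle\dx\lambda\lesssim\|\phi\|^2,\label{eq:ward}\\
\big|\{\lambda\in\R:\|E^*G(z)E'\|>t\}\big|\lesssim t^{-1}\|E\|_\HS\|E'\|_\HS\label{eq:weak}
\end{gather}
for Hilbert--Schmidt operators $E,E'$ independent of $\lambda$. If $K$ is a constant finite Hermitian matrix, \eqref{eq:weak} also holds with $\eta=0$.
\end{lem}
\begin{proof}
The first two bounds follow from $\Im G=-G^*(\Im A)G=-G(\Im A)G^*$ and $-\Im A\geq\eta M$. Thus $G$ is an operator-valued Herglotz function of size $O(1/\Im z)$. By the Herglotz representation and Naimark's dilation theorem, $G(z)=V^*(\mathsf A-z)^{-1}V$ with $\mathsf A$ self-adjoint and $\|V\|\lesssim1$. This gives the integral bound. By \cite[Lemma 3.1]{AENSS}, for maximally dissipative $\mathsf B$ and Hilbert--Schmidt $F,F'$, the set where $\|F(\mathsf B-\lambda+\iu0)^{-1}F'\|_\HS>t$ has measure at most $Ct^{-1}\|F\|_\HS\|F'\|_\HS$, with $C$ universal. Apply this to $\mathsf B=\mathsf A+\iu\eta$ and take adjoints.
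\end{proof}

A \emph{probe} is a real operator $E$ from some Hilbert space into $\ell^2(\Z)$, independent of $(\lambda,M)$, with $\|E\|_\HS\lesssim1$. It is supported in a set if its range is. A row $(w_1E_1,w_2E_2,\dots)$ of probes with $\sum w_i^2\lesssim1$ is again a probe. For probes, \eqref{eq:weak} gives
\begin{equation}\label{eq:probe}
\Pm\big(\|E^*GE'\|>t\big)\lesssim1/t .
\end{equation}

We also use the bounded random operators on $\ell^2(\Z)$ that are covariant under translations. They form a finite von Neumann algebra with trace $\tau(A)=\Eb\langle e_0,Ae_0\rangle$. The norms $\|A\|_p=\tau(|A|^p)^{1/p}$ satisfy H\"older's inequality \cite{FK}, and $\|A\|_2^2=\Eb\|Ae_0\|^2$. For a Laurent operator, $\|A\|_p$ is the normalized $L^p$ norm of the symbol.

\section{Localized modes of a fully random chain}\label{sec:modes}

The \emph{monopole moment} of a sequence $u$ is
$$S(u)=\lim_{R\to\infty}\sum_m\big(1-|m|/R\big)_+\,u(m),$$
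when the limit exists. The aim of this section is the following result.

\begin{thm}\label{thm:modes}
Almost surely, $H$ has simple eigenvalues $\lambda_j>0$ with real eigenvectors $u_j$ that form an orthonormal basis of $\ell^2_M$. For every $j$, the monopole moment $S_j=S(u_j)$ exists and is non-zero.
\end{thm}

\subsection{Decomposition into scales}

For a finite interval $J\subset\Z$, define the positive operator $E_J$ on $\ell^2(J)$ by
$$\|E_J^{-1}\phi\|^2=\|\phi\|^2+|J|^2\|\nabla\phi\|^2,$$
with differences taken inside $J$, and extend it by zero. Its eigenvalues are $(1+4|J|^2\sin^2\frac{\pi n}{2|J|})^{-1/2}$, $0\le n<|J|$, so it is a probe. Suppose that $|J|\asymp|J'|\asymp\ell$ and that $K$ is a convolution kernel. Then
\begin{equation}\label{eq:factor}
\max_{a=0,1,2}\ \ell^a\!\!\sum_{m\in J-J'}|\nabla^aK(m)|\leq\epsilon\quad\Longrightarrow\quad1_JK1_{J'}=E_JYE_{J'},\quad\|Y\|\lesssim\epsilon .
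\end{equation}
Indeed, $\|Y\|$ is the norm of a $2\times2$ block matrix whose blocks are Toeplitz, with kernels $K$, $\ell\nabla K$ and $\ell^2\nabla^2K$ up to shifts and bounded factors. Schur's test applies to each block.

Let $\ell_r=100^r$. Fix a smooth even function $0\leq\chi\leq1$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Put
$$\Cf_r(m)=\chi(m/\ell_r)\Cf(m),\qquad\Delta_r=\Cf_{r+1}-\Cf_r .$$
Then $\Cf_r$ has range less than $\ell_r$, $\Cf_0$ is diagonal, and $\Cf_r\to\Cf$ in norm. By Lemma~\ref{lem:kernel}, $\Delta_r$ satisfies the hypothesis of \eqref{eq:factor} with $\ell=\ell_r$ and $\epsilon\lesssim(r+1)^{-2}$.

For $c\in\Z$ and $r\leq\infty$, let $B_r^c$ be the row of the operators
$$(j+1)^{-1}E_{(c-\ell_{j+1},c]},\qquad(j+1)^{-1}E_{(c,c+\ell_{j+1}]},\qquad0\leq j<r .$$
It is a probe supported in $(c-\ell_r,c+\ell_r]$, and $B_r^c\to B_\infty^c$ in Hilbert--Schmidt norm. Summing \eqref{eq:factor} over the scales, we obtain
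\begin{equation}\label{eq:cut}
1_{\leq c}\,\Cf_r\,1_{>c}=B_r^c\,Y(B_r^c)^*,\qquad\|Y\|\lesssim1 .
\end{equation}
In particular, cutting the chain is a trace-class perturbation of $\Cf=\Cf_\infty$.

\subsection{Absence of absolutely continuous spectrum}

In this subsection and the next, we identify $H$ with $M^{-1/2}\Cf M^{-1/2}$ on the unweighted space $\ell^2(\Z)$. We set $g(z)=\langle e_0,(\Cf-zM)^{-1}e_0\rangle$.

\begin{prop}\label{prop:noac}
Almost surely, $H$ has no absolutely continuous spectrum. The same holds for its restriction $H_+$ to $\{m>0\}$.
\end{prop}
\begin{proof}
\emph{Step 1: the asymptotic velocity is the same in the past and in the future.} Let $X$ be the position operator and $H_\beta=e^{\iu\beta X}He^{-\iu\beta X}$. This conjugation translates the symbol $\Ch^\alpha$, which is absolutely continuous. So, given $\epsilon>0$, there is a bounded self-adjoint covariant $v$ such that $\|H_\beta-H-\beta v\|_1\leq\epsilon|\beta|$ for small $\beta$.

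By the mean ergodic theorem, the averages $v_T=T^{-1}\int_0^Te^{\iu tH}ve^{-\iu tH}\dx t$ converge in $\|\cdot\|_2$ to a bounded self-adjoint $w$ commuting with $H$. Also $v-v_T=\iu[H,Y]$, with $Y$ bounded, self-adjoint and covariant. Fixing $T$ large, we obtain for small $\beta$
$$\|H_\beta-e^{-\iu\beta Y}(H+\beta w)e^{\iu\beta Y}\|_1\leq3\epsilon|\beta| .$$
For $s\in\R$, Duhamel's formula gives
$$\limsup_{t\to\pm\infty}\|e^{\iu tH}e^{-\iu tH_{s/t}}-e^{-\iu sw}\|_1\leq3\epsilon|s| .$$
As $\epsilon$ is arbitrary, the unitaries $e^{\iu tH}e^{-\iu tH_{s/t}}$ converge in $\|\cdot\|_1$, hence in $\|\cdot\|_2$. The limit $U(s)$ is unitary, commutes with $H$, and is the same for $t\to+\infty$ and $t\to-\infty$. Since $e^{\iu sX/t}\to1$ strongly,
$$V_t(s):=e^{\iu tH}e^{\iu sX/t}e^{-\iu tH}\to U(s)\qquad(t\to\pm\infty)$$
strongly, in probability. From $V_t(2s)=V_t(s)^2$ we get $U(2s)=U(s)^2$. The complex conjugate of $V_t(s)$ is $V_{-t}(s)$, so $U(s)$ is real.

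\emph{Step 2: the velocity vanishes.} Replace $M_0$ by an independent copy $M_0'$, and mark the resulting objects with a prime. The difference $H'-H$ has finite rank, so the wave operators $\Omega_\pm$ exist and are complete. Pass to the limit in $V_t'e^{\iu tH'}e^{-\iu tH}=e^{\iu tH'}e^{-\iu tH}V_t$ along almost surely convergent subsequences. We get $U'(s)\Omega_\pm=\Omega_\pm U(s)$. Hence the scattering operator $\mathsf S=\Omega_+^*\Omega_-$ commutes with $U(s)$.

The cyclic subspace $\mathcal K$ of $e_0$ for $H$ reduces both $H$ and $H'$, and they agree on $\mathcal K^\perp$. So $\mathsf S=1$ on the absolutely continuous part of $\mathcal K^\perp$. The perturbation determinant is a positive constant times $d(z)=1-z(M_0'-M_0)g(z)$. By the Birman--Krein formula \cite[Chapter 8]{Yaf}, $\mathsf S$ acts on $\mathcal K_{\rm ac}$ as multiplication by $\overline{d(\lambda+\iu0)}/d(\lambda+\iu0)$. This differs from $1$ wherever $\lambda\neq0$ and $\Im g(\lambda+\iu0)>0$. Thus $\mathcal K_{\rm ac}$ is the closure of the range of $\mathsf S-1$, and it reduces $U(s)$.

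On $\mathcal K_{\rm ac}$ the spectrum of $H$ is simple, so there $U(s)$ is a unimodular function of $H$. This function is real because $U(s)$ is. Hence $U(2s)=1$ on $\mathcal K_{\rm ac}$ almost surely, for each $s$.

\emph{Step 3.} Let $\varphi$ be the absolutely continuous component of $e_0$, restricted to the energies where its spectral density is at most $n$. By Step 2 and L\'evy's continuity theorem,
$$\Eb\|1_{|X|\leq\epsilon t}\,e^{-\iu tH}\varphi\|^2\to\Eb\|\varphi\|^2\qquad\text{for each }\epsilon>0 .$$
By Plancherel's theorem, $\int_\R|\langle e_m,e^{-\iu tH}\varphi\rangle|^2\dx t\leq2\pi n$ for all $m$. Averaging over $t\in[T,2T]$ and letting $T\to\infty$ gives $\Eb\|\varphi\|^2\lesssim n\epsilon$. So $\varphi=0$ for all $n$, and the same holds at every site. The claim for $H_+$ follows from \eqref{eq:cut} and the Kato--Rosenblum theorem.
\end{proof}

\begin{rmk}
Step 3 is Guarneri's argument \cite{Gua}. Steps 1 and 2 are a dynamical version of Kotani's principle that absolutely continuous states of an ergodic chain are not reflected \cite{Kot}. Dynamical notions of reflection are discussed in \cite{DS,BRS}, and time-averaged velocities in \cite{GK}.
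\end{rmk}

\subsection{Barriers at all scales}

For finite $\Lambda\subset\Z$, let $G_{r,\Lambda}$ be the inverse of the restriction of $\Cf_r-\lambda M$ to $\Lambda$. All these inverses exist a.e. An \emph{$r$-block} is an interval $J=(a,b]$ of length $\ell_{r+1}$. Its \emph{transmission} is
$$\theta_r(J)=\|(B_r^a)^*G_{r,J}B_r^b\|,$$
which depends only on $\lambda$ and $M|_J$.

Suppose that $J\subset\Lambda$, that $E$ is supported in $(-\infty,a]$ and that $E'$ is supported in $(b,\infty)$. Put $\Lambda'=\Lambda\cap(a,\infty)$. Since $\Cf_r$ has range less than $|J|$, two applications of the resolvent identity give
$$E^*G_{r,\Lambda}E'=E^*G_{r,\Lambda}\,(1_{\leq a}\Cf_r1_{>a})\,G_{r,J}\,(1_{\leq b}\Cf_r1_{>b})\,G_{r,\Lambda'}E' .$$
By \eqref{eq:cut}, it follows that
\begin{equation}\label{eq:barrier}
\|E^*G_{r,\Lambda}E'\|\lesssim\|E^*G_{r,\Lambda}B_r^a\|\;\theta_r(J)\;\|(B_r^b)^*G_{r,\Lambda'}E'\| .
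\end{equation}

\begin{lem}\label{lem:barrier}
For almost every $\lambda\in I$, we have $\sum_r\Pb\big(\theta_r((0,\ell_{r+1}])>r^{-5}\big)<\infty$.
\end{lem}
\begin{proof}
\emph{Step 1: $\theta_r\to0$ in measure.} Fix a realization for which $H_+$ is purely singular. Let $J=(0,\ell_{r+1}]$, $H_r=M^{-1/2}1_J\Cf_r1_JM^{-1/2}$ and $F_r=M^{-1/2}1_JB_r^0$. Then $H_r\to H_+$ strongly, and $F_r$ has a Hilbert--Schmidt limit $F$. Given $\epsilon>0$, singularity provides a continuous $f$ whose support has measure less than $\epsilon$ and for which $\|(1-f(H_+))F\|_\HS<\epsilon^2$. Split
$$(H_r-\lambda)^{-1}F_r=f(H_r)(H_r-\lambda)^{-1}F_r+(H_r-\lambda)^{-1}(1-f(H_r))F_r .$$
For $\lambda\notin\operatorname{supp}f$, the first term converges in Hilbert--Schmidt norm. Since $(B_r^{\ell_{r+1}})^*\to0$ strongly, its contribution to $\theta_r$ tends to $0$. For large $r$, by \eqref{eq:weak}, the second term contributes at most $\epsilon$ outside a set of $\lambda$ of measure $O(\epsilon)$. So $\theta_r\to0$ in Lebesgue measure for almost every realization, and hence in measure.

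\emph{Step 2: induction.} Let $r_0\geq R$ be large, and set $t_r=(r-r_0+R)^{3/2}\le r^{3/2}$ for $r\geq r_0$. Call an $r$-block \emph{good} if $\theta_r\leq t_r^{-4}$, and let $p_r(\lambda)$ be the probability that it is not.

Divide the $(r+1)$-block $\Lambda=(0,\ell_{r+2}]$ into $r$-blocks $J_1,\dots,J_{100}$. Let $E_i=E_{J_i}$, except that we append $1_\Lambda B_{r+1}^0$ to the row $E_1$ and $1_\Lambda B_{r+1}^{\ell_{r+2}}$ to the row $E_{100}$. Then $E_i$ is a probe supported in $J_i$. With $t=t_r$, consider the event that
$$\|E^*G_{r,\Lambda\cap(c,\infty)}E'\|\leq t\quad\text{and}\quad\|E^*G_{r+1,\Lambda}E'\|\leq t$$
for all endpoints $c$ of the $J_i$, and all $E,E'$ among the $E_i$ and the probes $B_r$ at these endpoints. By \eqref{eq:probe}, the probability $q_r(\lambda)$ that it fails satisfies $\int_Iq_r\lesssim1/t_r$.

Suppose that the event holds and that at most one $J_i$ is bad. If $|i-i'|\geq5$, there are two non-adjacent good blocks strictly between $J_i$ and $J_{i'}$. Using \eqref{eq:barrier} twice,
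$$\|E_i^*G_{r,\Lambda}E_{i'}\|\lesssim t^3\,t^{-8}=t^{-5}.$$
By \eqref{eq:factor}, $1_\Lambda\Delta_r1_\Lambda=\sum_{|i-i'|\leq1}E_{J_i}Y_{ii'}E_{J_{i'}}$ with $\|Y_{ii'}\|\lesssim r^{-2}\leq t^{-4/3}$. Let $h_i=\|E_i^*G_{r+1,\Lambda}E_{100}\|\leq t$. The identity $G_{r+1,\Lambda}=G_{r,\Lambda}-G_{r,\Lambda}\Delta_rG_{r+1,\Lambda}$ gives
$$h_i\lesssim t^{-5}+t^{-1/3}\max_{i'\leq i+5}h_{i'}\qquad(i\leq95).$$
After eighteen iterations, $\theta_{r+1}(\Lambda)\leq h_1\lesssim t^{-5}$. So $\Lambda$ is good, provided $R$ is large enough. By independence of the blocks,
$$p_{r+1}\leq10^4p_r^2+q_r .$$

If $p_{r_0}(\lambda)+\sum_{r\geq r_0}q_r(\lambda)\leq\frac1410^{-4}$, then by induction $p_r\leq\frac1210^{-4}$ and $p_{r+1}\leq\frac12p_r+q_r$. Hence $\sum p_r(\lambda)<\infty$. The remaining $\lambda$ have measure at most a multiple of $\int_Ip_{r_0}+R^{-1/2}$. By Step 1, this is arbitrarily small if we choose first $R$ and then $r_0$. Finally, $t_r^{-4}\leq r^{-5}$ for large $r$.
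\end{proof}

\subsection{Construction of the modes and their monopole moments}

For a finite interval $J$, put
$$[v]_J=|J|^{1/2}\|E_Jv\|=\sup\big\{|\langle\phi,v\rangle|:\ \phi\in\ell^2(J),\ |J|^{-1}\|\phi\|^2+|J|\,\|\nabla\phi\|^2\leq1\big\}.$$
These test functions satisfy $|\phi|\leq2$. Therefore $[v]_{J'}\lesssim[v]_J$ whenever $v$ is supported in $J\subset J'$. Let
$$\Lambda_r=(-3\ell_{r+1},3\ell_{r+1}],\qquad\Lambda_r^+=(-4\ell_{r+1},4\ell_{r+1}],\qquad\tn v=\|v\|+\sup_j\,[v]_{\Lambda_j},$$
and let $\mathcal V$ be the closure of the finitely supported sequences in this norm. The functionals $v\mapsto\sum(1-|m|/R)_+v(m)$ are uniformly bounded in $\tn\cdot$: use the smallest $\Lambda_j$ that contains $[-R,R]$. Hence $S$ exists and is continuous on $\mathcal V$.

Fix a finite set $F\ni0$ and $y\in F$. When $F\subset\Lambda_r$, let $\psi_r$ be the real sequence supported in $\Lambda_r$ such that
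$$\psi_r=e_y\ \text{ on }F,\qquad(\Cf_r-\lambda M)\psi_r=0\ \text{ on }\Lambda_r\setminus F .$$
It does not depend on $M|_F$. Let $B_r$ be the row $(B_r^{-3\ell_{r+1}},B_r^{3\ell_{r+1}})$, and put $\beta_r=\ell_r^{1/2}\|B_r^*\psi_r\|$.

\begin{prop}\label{prop:sol}
A.e., $\psi_r$ converges in $\mathcal V$ and $\sup_rr^2\beta_r<\infty$. The limit $\psi^{F,y}$ solves $(\Cf-\lambda M)\psi=0$ outside $F$. The solution $\psi^\lambda:=\psi^{\{0\},0}$ satisfies $S(\psi^\lambda)\neq0$ a.e.
\end{prop}
\begin{proof}
With $G=G_{r+1,\Lambda_{r+1}\setminus F}$, we have
$$\psi_{r+1}-\psi_r=-Gf_r,\qquad f_r=\Delta_r\psi_r+1_{\Lambda_r^c}\Cf_r\psi_r .$$
Let $a_r=\tn{\psi_r}+r^2\beta_r$ and $P_r=(E_{\Lambda_r^+},B_r)$. By \eqref{eq:factor} and \eqref{eq:cut},
$$f_r=P_rh_r,\qquad\|h_r\|\lesssim\ell_r^{-1/2}r^{-2}a_r .$$
Let $Q_r$ be the row of $\ell_r^{-1/2}1_{\Lambda_r}$ and of $(\ell_j/\ell_r)^{1/2}E_{\Lambda_j}$, $j\leq r$. It is a probe, and $\tn v\lesssim\ell_r^{1/2}\|Q_r^*v\|$ for $v$ supported in $\Lambda_r$. Put $x_r=\|Q_{r+1}^*GP_r\|$ and $y_r=\|B_{r+1}^*GP_r\|$. Since $B_{r+1}^*\psi_r=0$,
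\begin{equation}\label{eq:rec}
\tn{\psi_{r+1}-\psi_r}\lesssim r^{-2}x_ra_r,\qquad(r+1)^2\beta_{r+1}\lesssim y_ra_r .
\end{equation}

By \eqref{eq:probe}, $\int\min(1,r^{-2}x_r)\dx\Pm\lesssim r^{-2}\log\langle r\rangle$, so $\sum r^{-2}x_r<\infty$ a.e. The $(r+1)$-blocks $(-2\ell_{r+2},-\ell_{r+2}]$ and $(\ell_{r+2},2\ell_{r+2}]$ avoid $F$, and they separate the support of $P_r$ from the two parts of $B_{r+1}$. Apply \eqref{eq:barrier} to each of them. By Lemma~\ref{lem:barrier} and Borel--Cantelli, their transmissions are a.e.\ eventually at most $r^{-5}$. By \eqref{eq:probe} and Borel--Cantelli, the other factors are a.e.\ eventually at most $r^{3/2}$. Thus $y_r\lesssim r^{-2}$ eventually.

Now \eqref{eq:rec} gives $a_{r+1}\leq(1+C(r^{-2}x_r+y_r))a_r$. So $a_r$ is bounded and $\psi_r$ is Cauchy in $\mathcal V$. The equation passes to the limit.

To prove that the monopole moment is non-zero, take $F=\Lambda_s$ and $y=0$. Then $\psi_s=e_0$ and $a_s\lesssim1$. The bounds \eqref{eq:probe} are uniform in $F$, and the transmissions do not depend on it. Hence $\sum_{r\geq s}(r^{-2}x_r+y_r)\to0$ in measure as $s\to\infty$. By \eqref{eq:rec}, $S(\psi^{\Lambda_s,0})\to1$ in measure.

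For each fixed $F$, uniqueness at finite $r$ gives $\psi^\lambda=\psi^{F,0}+\sum_{y\in F\setminus\{0\}}c_y\psi^{F,y}$. The coefficients solve
$$\sum_{y\in F\setminus\{0\}}(\Cf\psi^{F,y})(x)\,c_y-\lambda M_xc_x=-(\Cf\psi^{F,0})(x),\qquad x\in F\setminus\{0\}.$$
The $\psi^{F,y}$ do not depend on $M|_F$. So, for fixed $\lambda$ and $M|_{F^c}$, the number $S(\psi^\lambda)$ agrees almost everywhere with a rational function of $M|_F$. This function tends to $S(\psi^{F,0})$ when all its arguments tend to infinity. If that limit is non-zero, the function vanishes only on a null set. Therefore $\Pm(S(\psi^\lambda)=0)\leq\Pm(S(\psi^{\Lambda_s,0})=0)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modes}]
Write $g(z)=\int(t-z)^{-1}\dx\mu_0(t)$, so that $\mu_0$ is the spectral measure of $M^{-1}e_0$ in $\ell^2_M$. By Schur's formula, $1/g(z)=\Sigma(z)-zM_0$, where $\Sigma$ is independent of $M_0$ and $\Im\Sigma\leq0$. For $z=\lambda+\iu\eta$, put $w=\eta-\Im\Sigma$. Then $\Im g\lesssim w/((\Re\Sigma-\lambda M_0)^2+w^2)$, whose average over $M_0$ is $O(1/\lambda)$. Letting $\eta\to0$, we obtain the spectral averaging bound
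\begin{equation}\label{eq:avg}
\Eb\int_If\dx\mu_0\lesssim\int f\dx\Pm\qquad\text{for all }f(\lambda,M)\geq0\text{ independent of }M_0 .
\end{equation}

Consequently, almost surely and for $\mu_0$-almost every $\lambda\in I$, the following hold. The solution $\psi^\lambda$ exists, $S(\psi^\lambda)\ne0$, and $\lambda$ is not one of the countably many eigenvalues of the problem with site $0$ deleted.

We have $(H-\lambda)\psi^\lambda=cM^{-1}e_0$ for some $c$. If $c\neq0$, then $\int(t-\lambda)^{-2}\dx\mu_0(t)<\infty$. This fails for $\mu_0$-almost every $\lambda$, because the derivative of $\mu_0$ with respect to Lebesgue measure is positive or infinite $\mu_0$-almost everywhere. So $\psi^\lambda$ is an eigenvector. The eigenvalue is simple, since otherwise some eigenvector would vanish at $0$ and solve the deleted problem.

Thus $\mu_0$ is pure point on $I$, and the assertions hold for each eigenvalue in $I$ that has an eigenvector not vanishing at $0$. The same applies at every site and for a countable family of intervals exhausting $(0,\infty)$, while $\ker\Cf=\{0\}$. The limit defining $S$ does not depend on the site at which the weights are centred, since a shift changes them by $O(R^{-1/2})$ in $\ell^2$.
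\end{proof}

\section{Radiative decay}\label{sec:decay}

We now return to the wave equation. Set
$$L=|\log\delta|,\qquad T_\delta=L^2/\delta,\qquad\Gamma=\sqrt\delta/L^2 .$$

\begin{thm}\label{thm:main}
Let $u=\sum_jc_ju_j\in\ell^2_M$ be independent of $\delta$, and possibly random. Let $p(t)=e^{-\iu t\sqrt{\delta\Lc}}\iota u$. For every $s_0>0$,
\begin{equation}\label{eq:main}
\sup_{0\leq t\leq s_0T_\delta}\Big\|p(t)-\sum_jc_j\,e^{-\iu\sqrt{\delta\lambda_j}\,t}\,e^{-2\pi S_j^2t/T_\delta}\,\iota u_j\Big\|_{L^2(\D)}\longrightarrow0
\end{equation}
in probability as $\delta\to0$.
\end{thm}

For real $u$, the function $\Re p(t)$ solves \eqref{eq:wave} with initial value $\iota u$ and zero initial velocity. By unitarity, $\iota u$ can be replaced by any data within $o(1)$ of it in $\mathcal H$, for instance by smooth data.

\begin{cor}\label{cor}
Let $u\neq0$. In the sense of convergence in probability, the following hold.
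\begin{enumerate}
\item[(i)] The discrete evolution $\iota e^{-\iu t\sqrt{\delta H}}u$ approximates $p(t)$ in $L^2(\D)$, uniformly on $[0,t_\delta]$, if and only if $t_\delta=o(T_\delta)$.
\item[(ii)] The wave does not spread along the chain: $\sup_{t\leq s_0T_\delta}\sum_{|m|>R}\|p(t)\|^2_{L^2(D_m)}\to0$ when $\delta\to0$ and then $R\to\infty$.
\item[(iii)] The wave leaves the chain: $\|1_\D\,p(sT_\delta)\|_{\mathcal H}^2\to\sum_j|c_j|^2e^{-4\pi S_j^2s}$, and this limit tends to $0$ as $s\to\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
The series in \eqref{eq:main} is orthogonal and converges uniformly in $t\ge0$. All three claims follow from this and from $0<S_j^2<\infty$.
\end{proof}

\subsection{An explicit radiation operator}

Let $\kappa=L^{-4}$. For $z\in\Cb_+$, define the convolution kernel
$$W_z(m)=\Gamma\,w(\sqrt\delta\,|m|),\qquad w(x)=-4\pi\,\frac{e^{\iu\sqrt{z+\iu\kappa}\,x}-e^{-\kappa x}}{x},$$
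where the root has positive imaginary part and $w$ is extended continuously to $x=0$. The Fourier transform of $(e^{-a|x|}-e^{-b|x|})/|x|$ is $\log(\alpha^2+b^2)-\log(\alpha^2+a^2)$. By Poisson summation, $W_z$ has the symbol
\begin{equation}\label{eq:What}
\widehat W_z(\alpha)=\frac{4\pi}{L^2}\sum_{n\in\Z}\log\frac{(\alpha+2\pi n)^2-\delta(z+\iu\kappa)}{(\alpha+2\pi n)^2+\kappa^2\delta} ,
\end{equation}
whose imaginary part is negative. Hence, with $k^2=\delta z$, both
$$G^\delta(z)=(\Cf^k-zM)^{-1}\qquad\text{and}\qquad\Gt(z)=(\Cf+W_z-zM)^{-1}$$
are inverses of covariant dissipative families. They are close in the following averaged sense.

\begin{lem}\label{lem:compare}
As $\delta\to0$, we have $\Gamma\int_I\Eb\|(G^\delta-\Gt)(\lambda+\iu\Gamma)e_0\|^2\dx\lambda\to0$.
\end{lem}
\begin{proof}
Let $z=\lambda+\iu\Gamma$, and let $Z_\lambda$ be the set of $\alpha$ within distance $\sqrt\delta L^{-3}$ of $\{0,\pm\sqrt{\delta\lambda}\}$. We claim that, outside $Z_\lambda$,
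\begin{equation}\label{eq:major}
|\Ch^{\alpha,k}-\Ch^\alpha-\widehat W_z(\alpha)|\lesssim\mathsf m(\alpha):=L^{-5/2}\min\Big(1,\frac\delta{\alpha^2}\Big)+\frac\delta{\alpha^2}\,1_{|\alpha|>\sqrt\delta L^3}.
\end{equation}
For $|\alpha|>\sqrt\delta L^3$, this follows from \eqref{eq:cauchy} and \eqref{eq:What}.

For the remaining $\alpha\notin Z_\lambda$, both $|\alpha^2-k^2|$ and $\alpha^2$ lie between constant multiples of $\delta L^{-6}$ and $\delta L^6$. So the number $\rho$ of Lemma~\ref{lem:symbol}, and its value $\rho_0$ at $k=0$, are both $L/4\pi+O(\log L)$. Moreover,
$$4\pi(\rho_0-\rho)=\log(1-k^2/\alpha^2)=O\big(\min(1,\delta/\alpha^2)\log L\big).$$
Lemma~\ref{lem:symbol} now gives
$$\Ch^{\alpha,k}-\Ch^\alpha=\big(1+O(L^{-1})\big)\Big(\frac1\rho-\frac1{\rho_0}\Big)+O(\delta L^7)=\frac{4\pi}{L^2}\log\Big(1-\frac{k^2}{\alpha^2}\Big)+O(\mathsf m(\alpha)).$$
In \eqref{eq:What}, the terms $n\neq0$ sum to $O(\delta)$. Setting $\kappa=0$ changes the logarithm with $n=0$ by
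$$O\big(\kappa\delta/|\alpha^2-k^2|+\kappa^2\delta/\alpha^2\big)=O\big(L^{-1}\min(1,\delta/\alpha^2)\big).$$
This proves \eqref{eq:major}.

Note that $\mathsf m$ does not depend on $\lambda$, that $\int\mathsf m=o(\Gamma)$, and that $|Z_\lambda|\lesssim\Gamma/L$. We identify symbols with their Laurent operators. Let $Q$ be the projection onto the closed range of $\Gt1_{Z_\lambda}$, so that $\tau(Q)\lesssim\Gamma/L$. We have $\Gt-G^\delta=\Gt(\Cf^k-\Cf-W_z)G^\delta$, and this operator has norm $O(1/\Gamma)$. Multiplying it on the left by $Q$ and by $1-Q$, and using \eqref{eq:major} for the second part, we obtain
$$\|\Gt-G^\delta\|_1\lesssim L^{-1}+\|\Gt\,\mathsf m^{1/2}\|_2\,\|(G^\delta)^*\mathsf m^{1/2}\|_2 .$$
Apply \eqref{eq:ward} with $\phi=\mathsf m^{1/2}e_0$. The square of each of the last two norms has $\lambda$-integral $O(\Gamma^{-1}\int\mathsf m)=o(1)$. Hence $\int_I\|\Gt-G^\delta\|_1\dx\lambda\to0$. We conclude with $\Gamma\|\Gt-G^\delta\|_2^2\lesssim\|\Gt-G^\delta\|_1$.
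\end{proof}

\subsection{The radiative self-energy}

Let $\tilde g(z)=\langle e_0,\Gt(z)e_0\rangle$ and $\tilde\psi_z=\Gt(z)e_0/\tilde g(z)$. By Schur's formula, neither $\tilde\psi_z$ nor $1/\tilde g-1/g$ depends on $M_0$.

\begin{lem}\label{lem:self}
Let $z=\lambda+\iu\Gamma$. As $\delta\to0$, in measure,
$$\frac1\Gamma\Big(\frac1{\tilde g(z)}-\frac1{g(z)}\Big)\to-4\pi\iu\sqrt\lambda\,S(\psi^\lambda)^2,\qquad\|\tilde\psi_z-\psi^\lambda\|\to0 .$$
\end{lem}
\begin{proof}
Choose $r$ so that $\ell_r\leq\delta^{-1/2}<\ell_{r+1}$. Then $r\asymp L$ and $\Gamma\ell_r\asymp L^{-2}$. Let $\psi_r$ be as in Proposition~\ref{prop:sol}, with $F=\{0\}$ and at the real parameter $\lambda$. The number $a_*=\sup_j(\tn{\psi_j}+j^2\beta_j)$ is finite a.e.

Let $A=\Cf+W_z-zM$, and let $G'$ be the inverse of its restriction to $\Z\setminus\{0\}$. Both are symmetric for the bilinear pairing $(f,f')=\sum f(m)f'(m)$. The sequence $\tilde\psi_z$ is the solution of $A\psi=0$ outside $0$ with $\psi(0)=1$. Therefore
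\begin{equation}\label{eq:var}
\tilde\psi_z=\psi_r-G'A\psi_r,\qquad1/\tilde g(z)=(\tilde\psi_z,A\tilde\psi_z)=(\psi_r,A\psi_r)-(A\psi_r,G'A\psi_r).
\end{equation}
Outside the site $0$,
$$A\psi_r=f-\iu\Gamma M\psi_r,\qquad f=1_{\Lambda_r^c}\Cf_r\psi_r+\sum_{j\geq r}\Delta_j\psi_r+W_z\psi_r .$$

\emph{Step 1: $f=Eh$, where $E$ is a probe and $\|h\|^2\lesssim a_*^2\,\Gamma L^{-3/2}$.} We treat the three terms of $f$ in turn, and take $E$ to be the row of the three resulting probes.

By \eqref{eq:cut}, the first term is $B_rh$ with $\|h\|^2\lesssim a_*^2\ell_r^{-1}r^{-4}$.

By \eqref{eq:factor}, $\Delta_j\psi_r=E_{\Lambda_j^+}h_j$ with $\|h_j\|\lesssim a_*j^{-2}\ell_j^{-1/2}$. The row $\big((\ell_r/\ell_j)^{1/4}E_{\Lambda_j^+}\big)_{j\geq r}$ then gives the same bound for the second term.

For the third term, tile $\Z$ by the intervals $J_n=\Lambda_r+n|\Lambda_r|$. For $x\geq0$ we have
$$|w(x)|+|w'(x)|+|w''(x)|\lesssim(1+x)^{-1}e^{-c\kappa x},$$
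with some $c>0$. The corner of $W_z$ at $m=0$ adds a single second difference of size $O(\Gamma/\ell_r)$. So \eqref{eq:factor} gives, with a new $c>0$,
\begin{equation}\label{eq:Wfactor}
1_{J_n}W_z1_{\Lambda_r}=E_{J_n}Y_nE_{\Lambda_r},\qquad\|Y_n\|\lesssim L^{-2}\langle n\rangle^{-1}e^{-c\kappa|n|}.
\end{equation}
The row $(\langle n\rangle^{-9/16}E_{J_n})_{n\in\Z}$ is a probe. It represents $W_z\psi_r$ with
$$\|h\|^2\lesssim a_*^2\ell_r^{-1}L^{-4}\sum_n\langle n\rangle^{-7/8}e^{-2c\kappa|n|}\lesssim a_*^2\ell_r^{-1}L^{-4}\kappa^{-1/8}\asymp a_*^2\,\Gamma L^{-3/2}.$$
Although $h$ depends on $\lambda$ and $M$, the probe $E$ depends only on $\delta$.

\emph{Step 2: the second-order term is $o(\Gamma)$.} All limits here are in measure. By Step 1 and \eqref{eq:probe},
$$|(f,G'f)|+|\langle f,G'f\rangle|\leq2\|h\|^2\,\|E^*G'E\|=o(\Gamma).$$
By \eqref{eq:ward}, it follows that $\|G'f\|\to0$. In the same way, $\Gamma^2\|G'e_m\|^2\lesssim\Gamma|\langle e_m,G'e_m\rangle|\to0$ for each $m$. Since $\Gamma\|G'\|\lesssim1$ and $M\psi_r$ converges in $\ell^2$, we deduce that $\Gamma\|G'M\psi_r\|\to0$. Hence $G'A\psi_r\to0$, which proves $\tilde\psi_z\to\psi^\lambda$. Also
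$$(A\psi_r,G'A\psi_r)=(f,G'f)-2\iu\Gamma(M\psi_r,G'f)-\Gamma(M\psi_r,\Gamma G'M\psi_r)=o(\Gamma).$$

\emph{Step 3: the first-order term.} Steps 1 and 2 also hold with $W_z$ replaced by $0$. Subtracting the two versions of \eqref{eq:var}, we get
$$1/\tilde g(z)-1/g(z)=(\psi_r,W_z\psi_r)+o(\Gamma).$$
By \eqref{eq:Wfactor} with $n=0$, we have $\Gamma^{-1}|(v,W_zv')|\lesssim\tn v\,\tn{v'}$ for $v,v'$ supported in $\Lambda_r$. For fixed $m$, we have $\Gamma^{-1}W_z(m)\to-4\pi\iu\sqrt\lambda$. So, for each fixed $j$,
$$\Gamma^{-1}(\psi_j,W_z\psi_j)\to-4\pi\iu\sqrt\lambda\,S(\psi_j)^2 .$$
Since $\psi_j\to\psi^\lambda$ in $\mathcal V$ and $S$ is continuous there, the claim follows.
\end{proof}

\subsection{Line shapes and the decay law}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that every sequence $\delta\to0$ has a subsequence along which, almost surely, \eqref{eq:main} holds for all $u$. By linearity and unitarity, it is enough to treat $u=u_j$. By translation and a diagonal argument, we may restrict to those $j$ for which $u_j(0)\neq0$ and $\lambda_j\in I'$, where $I'$ is a compact subinterval of the interior of $I$. Put
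$$\gamma_j=4\pi\sqrt{\lambda_j}\,S_j^2>0,\qquad\Lc_j=(\Lc-\lambda_j)/\Gamma .$$

\emph{Step 1: the discrete resolvent near $\lambda_j$.} Let $\zeta=\xi+\iu$ with $|\xi|<1$. Since $\mu_0$ has mass $u_j(0)^2$ at $\lambda_j$, the bound \eqref{eq:avg} gives
$$\Eb\sum_{\lambda_j\in I'}u_j(0)^2f(\lambda_j+\Gamma\xi,M)\lesssim\int f\dx\Pm$$
for every $f\geq0$ independent of $M_0$. Hence the limits of Lemma~\ref{lem:self} may be evaluated at $\lambda=\lambda_j+\Gamma\xi$. Translations in $\lambda$ are continuous in measure. So, by \eqref{eq:avg} again, $\psi^{\lambda_j+\Gamma\xi}$ may be replaced in these limits by $\psi^{\lambda_j}=u_j/u_j(0)$. By dominated convergence, $\Gamma g(\lambda_j+\Gamma\zeta)\to-u_j(0)^2/\zeta$.

Along a subsequence we therefore have, almost surely, for all $j$ under consideration and almost every $\xi$,
\begin{equation}\label{eq:line}
\frac1{\Gamma\tilde g(\lambda_j+\Gamma\zeta)}\to-\frac{\zeta+\iu\gamma_j}{u_j(0)^2},\qquad\Gamma\,\Gt(\lambda_j+\Gamma\zeta)e_0\to-\frac{u_j(0)\,u_j}{\zeta+\iu\gamma_j}\quad\text{in }\ell^2 .
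\end{equation}
A change of variables gives
$$\int_{-1}^1\Gamma^2\|(G^\delta-\Gt)(\lambda_j+\Gamma\zeta)e_0\|^2\dx\xi\leq\Gamma\int_I\|(G^\delta-\Gt)(\lambda+\iu\Gamma)e_0\|^2\dx\lambda .$$
By Lemma~\ref{lem:compare}, the right-hand side is almost surely summable along a further subsequence. So the second limit in \eqref{eq:line} also holds for $G^\delta$. We now fix such a subsequence and realization.

\emph{Step 2: the resolvent of the wave problem.} Since $\delta/\Gamma\to0$, Lemma~\ref{lem:reduction} yields
\begin{equation}\label{eq:line2}
\iota^*(\Lc_j-\zeta)^{-1}\iota\,M^{-1}e_0\to-\frac{u_j(0)\,u_j}{\zeta+\iu\gamma_j}.
\end{equation}
By Vitali's theorem, this extends to all $\zeta\in\Cb_+$.

Write $M^{-1}e_0=u_j(0)u_j+\phi$, where $\phi\perp u_j$ in $\ell^2_M$. For fixed $z\in\Cb_+$, we have $\Cf^k\to\Cf$ strongly, by \eqref{eq:cauchy} and the uniform boundedness of the symbols. Lemma~\ref{lem:reduction} then gives $\iota^*(\Lc-z)^{-1}\iota\to(H-z)^{-1}$ strongly. So the spectral measure of $\iota\phi$ for $\Lc$ converges weakly to that of $\phi$ for $H$. The latter has no atom at the simple eigenvalue $\lambda_j$, and hence $(\Lc_j-\zeta)^{-1}\iota\phi\to0$. Thus \eqref{eq:line2} becomes
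$$\iota^*(\Lc_j-\zeta)^{-1}\iota u_j\to-\frac{u_j}{\zeta+\iu\gamma_j}=\Big(\int\frac{\mathrm d\nu_j(\xi)}{\xi-\zeta}\Big)u_j,\qquad\mathrm d\nu_j=\frac{\gamma_j\dx\xi}{\pi(\xi^2+\gamma_j^2)} .$$
As $\Lc$ and $u_j$ are real, the integral form of the limit also holds for $\Im\zeta<0$. The functions $(\xi-\zeta)^{-1}$ with $\zeta\notin\R$ span a dense subspace of $C_0(\R)$. We conclude that
\begin{equation}\label{eq:BW}
\iota^*f(\Lc_j)\iota u_j\to\Big(\int f\dx\nu_j\Big)u_j\qquad\text{for all }f\in C_0(\R).
\end{equation}

\emph{Step 3: the time domain.} By \eqref{eq:BW}, the spectral measures of $\iota u_j$ for $\Lc_j$ converge vaguely to the probability measure $\nu_j$. So they are tight. It follows that \eqref{eq:BW} holds uniformly over any bounded equicontinuous family of functions on $\R$, and is unaffected by bounded errors that tend to zero locally uniformly.

For $t=sT_\delta$ we have $t\sqrt\delta=s/\Gamma$. Hence $e^{\iu t\sqrt{\delta\lambda_j}}e^{-\iu t\sqrt{\delta\Lc}}=f_{\delta,s}(\Lc_j)$, where
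$$f_{\delta,s}(\xi)=\exp\Big(-\frac{\iu s}\Gamma\Big(\sqrt{(\lambda_j+\Gamma\xi)_+}-\sqrt{\lambda_j}\Big)\Big)\to e^{-\iu s\xi/(2\sqrt{\lambda_j})},$$
uniformly for $s\leq s_0$ and bounded $\xi$. The integral of the limit against $\nu_j$ is $e^{-s\gamma_j/(2\sqrt{\lambda_j})}=e^{-2\pi S_j^2s}$. This proves \eqref{eq:main} with $\iota\iota^*p(t)$ in place of $p(t)$.

Finally, by tightness, $p(t)$ is within $o(1)$ in $\mathcal H$ of its projection $p_1(t)$ onto $\{\Lc\leq\lambda_j+1\}$, uniformly in $t$. Poincar\'e's inequality gives $\|p_1-\iota\iota^*p_1\|^2_{L^2(\D)}\lesssim\delta\,\mathfrak q(p_1)\lesssim\delta$. This completes the proof.
\end{proof}

\begin{rmk}
Equation \eqref{eq:BW} says that each localized mode appears in the spectrum of the wave problem as a Breit--Wigner line, centred at $\lambda_j$ and of half-width $4\pi\sqrt{\delta\lambda_j}\,S_j^2/\log^2\delta$. Any shift of the line is of smaller order than its width. The shape of $D$ enters only through $\lambda_j$ and $u_j$. For the classical time-dependent theory of such lines, see \cite{SoW}.
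\end{rmk}

\section{Conclusions}

For a random chain of subwavelength resonators, we have passed from the capacitance model back to the wave equation. At every disorder strength, the discrete model has a complete set of localized modes, and these govern the waves for all times $o(\delta^{-1}\log^2\delta)$. On the time scale $\delta^{-1}\log^2\delta$, each mode radiates at a positive rate fixed by its monopole moment. Localization thus ends by leakage into the surrounding medium, before any transport along the chain takes place.

Our results concern one resonator per cell and laws with a bounded density. The convergence is in probability and comes without a rate. We make no claim about the spectral type of $\Lc$ at a fixed contrast, or about screens of resonators.

\end{document}
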